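\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\e{\varepsilon}
\def\ph{\varphi}
\def\tb{\bar\theta}
\def\bt{\tilde\beta}
\def\vol{\operatorname{vol}}

\begin{document}
\title{The Kepler Conjecture from the Annulus Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We deduce the Kepler Conjecture from Hales's local annulus inequality
without a computer. This replaces one of the two halves of the blueprint
proof. The other half, the annulus inequality itself, is cited and is
not simplified.
\end{abstract}

\section{Overview}

\begin{theorem}[The Kepler Conjecture]\label{kepler}
A packing of unit balls in $\mathbb R^3$ covers at most the fraction
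$(\pi/\sqrt{18})(1+3/r)^3$ of any ball of radius $r$. In particular,
its density is at most $\pi/\sqrt{18}$.
\end{theorem}

We identify a packing with its set $V$ of centers, whose mutual
distances are at least $2$. Put $L(h)=\max(0,(1.26-h)/0.26)$. The
following theorem of Hales is our one substantial outside input; see
\cite{DSP} and \cite[Section 4.2]{Fly}.

\begin{theorem}[The annulus inequality]\label{annulus}
If $V$ is a packing contained in $\{x:2\le|x|\le2.52\}$, then
$\sum_{x\in V}L(|x|/2)\le12$.
\end{theorem}

Define $A=0.64431069\ldots$ and $B=0.06471751\ldots$ by
\begin{equation}\label{AB}
4\pi A-12\pi B=4\sqrt2,\qquad
\tfrac{2\sqrt2}3+4\pi A=6(2A-B)\arccos\tfrac13 .
\end{equation}
This paper proves the next theorem from first principles.

\begin{theorem}\label{volume}
Let $V$ be a finite packing, and let $U$ be the union of the balls of
radius $\sqrt2$ about its points. Then
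$$\vol U\ge4\pi A\,|V|-2\pi B\sum_{\{x,x'\}\subset V}L(|x-x'|/2).$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{kepler}]
Let $V$ consist of the centers of the balls that meet the given ball of
radius $r$. Apply Theorem \ref{annulus} at each point of $V$. The sum
in Theorem \ref{volume} is then at most $6|V|$, so
$\vol U\ge4\sqrt2\,|V|$. Since $U$ lies in a ball of radius $r+3$,
we get $|V|\le(\pi/\sqrt{18})(r+3)^3$.
\end{proof}

\begin{remark}
This falls short of an independent proof of the Kepler Conjecture.
Theorem \ref{annulus} holds the larger part of the difficulty, and its
known proof needs tame graphs, linear programs and interval arithmetic.
What we simplify is everything else.
\end{remark}

The original proof is due to Hales and Ferguson \cite{H98}. The simplest
proof known to us is the blueprint proof \cite{DSP}, formalized in
\cite{Fly} and surveyed in \cite{H24}. It passes from Theorem
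\ref{annulus} to Theorem \ref{kepler} by means of Marchal cells and the
cell cluster inequality. That inequality is reduced to hundreds of
computer-checked inequalities in up to six variables
\cite[Section 4.4]{Fly}. We use none of these.

Several ideas are borrowed. The radius $\sqrt2$, the constants $A,B$
and the form of Theorem \ref{volume} go back to Marchal \cite{M}, and
the function $L$ to Hales. Our score is that of Marchal's cells, cut
into the simplices of Rogers \cite{R}. Pooling scores around critical
edges, with a transfer between opposite ones, is also Hales's idea.
Lemma \ref{deriv} is a local relative of Csik\'os's formula \cite{C}.
The contribution here is the monotonicity argument that makes the
estimates possible by hand.

\subsection{Outline of proofs}

We write the difference of the two sides in Theorem \ref{volume} as an
integral over Voronoi faces, and divide it among tetrahedra and gaps.
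After explicit edge and face terms are removed, the score of a
tetrahedron increases with every edge. This reduces all tetrahedra to
two families with two parameters. A negative score can occur only along
an edge of length between $2.46$ and $2.66$. The angles around such an
edge add up to $2\pi$, and this forces a surplus that covers the loss.

\subsection{Organization of the Paper}

Section \ref{s:score} defines the score. Sections \ref{s:def} and
\ref{s:angle} give the monotonicity and the angle bounds. Sections
\ref{s:tet} and \ref{s:gap} treat tetrahedra and gaps, and Section
\ref{s:crit} finishes the proof. The appendix lists the numerical
values. Each is the value of an explicit elementary function at one
point. They were computed by hand and have not been machine-checked.

\section{The Score}\label{s:score}

\subsection{Basic Definitions}

An affinely independent set of two, three or four points of $V$ with
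circumradius less than $\sqrt2$ is called an {\it edge}, {\it triangle}
or {\it tetrahedron}. The {\it size} $h$ of an edge is half its length.
We always write
$$u=h^2,\qquad \e=u-1,\qquad v=2-u,\qquad w=4-u,$$
and call $\e$ the {\it excess}. An edge is {\it ordinary} if
$h\le1.15$, that is, if $\e\le0.3225$. Otherwise it is {\it long}. It
is {\it critical} if $1.23<h<1.33$. In a tetrahedron, $e'$ is the edge
opposite $e$, and primes refer to $e'$. The other four edges are the
{\it sides} of $e$.

Set $g(h)=2A-BL(h)$, $c=\frac13+g(1)=1.55723721\ldots$, and
$$G(h)=ch-\frac{h^3}3,\qquad \beta=G-g,\qquad
f(\sigma)=\frac\sigma3+\frac{2A}{\sqrt\sigma}-c .$$
The function $\beta$ vanishes at $1$. It is concave on $[1,1.26]$ and
on $[1.26,\sqrt2]$. The function $f$ is convex, with minimum above
$-0.00553$ at $\sigma=1.5517\ldots$.

\begin{lemma}\label{center}
The circumcenter $o$ of an edge, triangle or tetrahedron lies in its
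relative interior. No other point of $V$ is at distance less than
$\sqrt2$ from $o$.
\end{lemma}

\begin{proof}
Vectors from $o$ to points of $V$ at distance less than $\sqrt2$ have
pairwise negative inner products. A linear relation among such vectors
must involve all of them, with coefficients of one sign. The vectors to
the vertices do satisfy a linear relation.
\end{proof}

\begin{lemma}\label{gram}
The sizes in a triangle or tetrahedron can be lowered to any values at
least $1$, and the circumradius does not increase. In a tetrahedron:
\begin{enumerate}
\item[(a)] $\sum\e<2$ over all six edges;
\item[(b)] $\sum\e^2<1$ over the edges at a vertex;
\item[(c)] $\e_a^2<(1-\e^2)(1-\e'^2)$ for each side $a$ of an edge $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s\le2$. Given sizes belong to a simplex of circumradius less than
$\sqrt s$ exactly when they are realized by independent vectors of norm
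$\sqrt s$. This says that the matrix with diagonal entries $1$ and other
entries $1-2u_{ij}/s\le0$ is positive definite. By Perron--Frobenius,
the condition survives lowering the $u_{ij}$. For $s=2$ the entries are
$-\e_{ij}$. Test the vector $(1,1,1,1)$ to get (a). For (b) and (c),
lower the other excesses to $0$ and take the determinant.
\end{proof}

\subsection{Flags and Sectors}

The midpoint of an edge $e$ is interior to the Voronoi face dual to
$e$. Intersect this face with the ball of radius $\sqrt2$ about an
endpoint of $e$. Let $\sigma_e(\psi)$ be the squared distance from that
endpoint to the boundary point with polar angle $\psi$ about the
midpoint.

\begin{lemma}\label{total}
The left side minus the right side in Theorem \ref{volume} is at least
the {\em total score}
$\ \sum_e\int_0^{2\pi}\bigl(hf(\sigma_e(\psi))+\beta(h)\bigr)\,d\psi$.
\end{lemma}

\begin{proof}
The Voronoi cells truncated at radius $\sqrt2$ tile $U$. If such a cell
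has radial function $r$, its volume minus $4\pi A$ is
$\int_{S^2}(r^3/3-A)$. Discard the directions with $r=\sqrt2$, where
the integrand is positive. On the face of $e$, the element of solid
angle is $h/r^3$ times the element of area. The two cells that share
the face therefore contribute
$\int\bigl(h(\sigma_e-u)/3-2A+2Ah/\sqrt{\sigma_e}\bigr)d\psi$.
Now add $2\pi BL(h)$.
\end{proof}

By Lemma \ref{center}, the straight segments bounding the truncated
face correspond to the triangles containing $e$. For a triangle of
circumradius $\eta$, the segment is at distance $y=\sqrt{\eta^2-u}$
from the midpoint, and the foot of the perpendicular is the
circumcenter. By Lemma \ref{gram},
$$\eta^2\ge\eta_0^2:=4/w,\qquad y\ge y_0:=v/\sqrt w .$$
From the foot, the segment runs in each direction to a point with
$\sigma_e=s$. Either that point is the circumcenter of a tetrahedron,
or $s=2$. In the second case we say that the triangle is {\it open} in
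that direction.

We call each half of a segment a {\it flag}. Put
$$z=\sqrt{s-\eta^2},\qquad \ph=\arctan\frac zy,\qquad
\Theta=\arctan\frac{hz}{y\sqrt s}.$$
On a flag, $\sigma_e=u+y^2\sec^2\psi$ for $0\le\psi\le\ph$. Its score is
\begin{equation}\label{F}
F=\tfrac13hyz-g(h)\ph+2A\Theta .
\end{equation}
For an open flag, $\cos\ph=y/\sqrt v$, so
$\ph\le\ph_0(h):=\arccos\sqrt{v/w}$.

The triangles at $e$ divide the angle $2\pi$ into {\it sectors}. A
sector is either a tetrahedron, made of two flags, or a {\it gap}, made
of two open flags and a circular arc. If $e$ lies in no triangle, the
whole circle is a gap.

Let $\gamma(T)$ be the total score of the twelve flags of a tetrahedron
$T$, and let $\theta_e$ be its dihedral angles. Each flag accounts for
two Rogers simplices, each of volume $hyz/6$ and solid angle
$\ph-\Theta$. The solid angles of $T$ add up to $2\sum\theta_e-4\pi$.
Hence
\begin{equation}\label{gamma}
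\gamma=\gamma_0+\sum_e\beta(h_e)\theta_e,\qquad
\gamma_0:=\vol T+4\pi A-\sum_eG(h_e)\theta_e .
\end{equation}
By (\ref{AB}), the regular tetrahedron with sizes $1$ has score $0$. So
does an open flag in the triangle with sizes $1$.

\section{Deformations}\label{s:def}

\begin{lemma}\label{deriv}
The derivative of $\gamma_0$ with respect to the size of $e$ is
$$J_e=\sum_{\text{two flags}}\bigl(yz+(u-c)\ph\bigr)
=\int(\sigma_e-c)\,d\psi,$$
where the integral runs over the angle $\theta_e$.
\end{lemma}

\begin{proof}
Put $\alpha=\arcsin(h/\eta)$. Differentiation in $h,\eta,s$ gives
\begin{equation}\label{diff}
d\bigl(\tfrac13hyz+\tfrac13h^3\ph\bigr)
=(yz+u\ph)\,dh+\tfrac s3\,h\,d\ph-\tfrac23z\eta^2\,d\alpha .
\end{equation}
Sum over the twelve flags. We have $\sum d\alpha=0$ in each triangle,
and $\sum h_e\,d\theta_e=0$ by Schl\"afli's formula.
\end{proof}

The integrand is negative only where $\sigma_e<c$. This part can be
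attributed to the faces. For a triangle with $\eta^2\le c$, take its
three flags with $s=c$, and set
$$D=\sum\bigl(\tfrac13hyz-G(h)\ph+\tfrac23c^{3/2}\Theta\bigr).$$
Set $D=0$ if $\eta^2\ge c$. Write $D(h)$ for the value on the triangle
with sizes $h,1,1$, and put $l(h)=D(1)-D(h)$.

\begin{lemma}\label{mono}
The function $\gamma_0-\sum_{\rm faces}D$ is nondecreasing in each of
the six sizes. Moreover $D\ge0$, and raising one size from $1$ to $h$
lowers $D$ by an amount between $0$ and $l(h)$. The function $l$ is
concave.
\end{lemma}

\begin{proof}
For fixed $s$ we have $d\Theta=(h\,d\ph+z\,d\alpha)/\sqrt s$. Together
with (\ref{diff}), this gives
$$\frac{\partial D}{\partial h}
=-\int_0^{\pi/2}\bigl(c-u-y^2\sec^2\psi\bigr)^+d\psi .$$
Lemma \ref{deriv} now gives the first claim. The function $D$ decreases
to $0$ as the triangle is scaled up, so $D\ge0$. The integral is
largest for $y=y_0$, where it equals $l'(h)$. On its support,
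$\tan^2\psi\le0.8$, because $1.8\eta_0^2-0.8u\ge1.6>c$. In that range
$u+y_0^2\sec^2\psi$ increases with $u$. So $l'$ is nonincreasing.
\end{proof}

\begin{lemma}\label{ord}
For an ordinary edge,
\begin{gather*}
0.07015\e\le\beta\le0.0227,\qquad \beta\ge\e(0.154-0.29\e),\qquad
l\le\beta/2,\\
0.894\beta-l\ge0.02763\e,\qquad
0.894\beta-l\ge0.01\e+\min(0.045\e,\,0.0053).
\end{gather*}
\end{lemma}

\begin{proof}
With $x=h-1$ we have $\e=x(2+x)$ and
$\beta=x(0.3083237\ldots-x-x^2/3)$. This gives the bounds on $\beta$.
The tangents to $l$ at $1$ and $1.1$ give $l\le0.11x$ and
$l\le0.00282+0.056x$. The first is at most $\beta/2$ for $x\le0.085$.
The second is at most $\beta/2$ for $0.06\le x\le0.15$, by concavity.
The fourth bound follows. For the last, use the first tangent when
$x\le0.057$ and the second when $x\ge0.057$. It suffices to check
$x=0.057$ and $x=0.15$.
\end{proof}

\section{Dihedral Angles}\label{s:angle}

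Consider two triangles at an edge $e=\{x_1,x_2\}$, with third vertices
$p,p'$ and dihedral angle $\theta$. They need not span a tetrahedron.
Let $2h'=|p-p'|$. Let $\e_1,\e_2,\e_3,\e_4$ be the excesses of
$x_1p$, $x_2p$, $x_1p'$, $x_2p'$. The opposite pairs of sides are thus
$(\e_1,\e_4)$ and $(\e_2,\e_3)$. Put
$$E_p=\e_1+\e_2,\qquad E_{p'}=\e_3+\e_4,\qquad E=E_p+E_{p'}.$$
Measured from the midpoint of $e$, the point $p$ has axial coordinate
$\xi$ and distance $\rho$ from the axis, where
$$\xi=(\e_1-\e_2)/h,\qquad \rho^2=w+2E_p-\xi^2\ge w,\qquad
\rho y=v+E_p .$$
Define $\xi',\rho'$ in the same way for $p'$. Then
\begin{equation}\label{cos}
\rho\rho'\cos\theta=N:=w-2u'+E-\xi\xi'.
\end{equation}
Also $4u'\ge4\rho\rho'\sin^2(\theta/2)$. So in a tetrahedron,
$$\theta\le\tb(h,h'):=2\arcsin(h'/\sqrt w).$$
The function $\tb$ is increasing and convex in each variable. We write
$\theta_q=\tb(h,1)$.

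\begin{lemma}\label{table}
The following bounds hold. The condition $P(m)$ means that each
opposite pair of sides has a member of excess at most $m$.
$$\begin{array}{ccl|cc}
h\ge&h'\ge&\text{sides}&\cos\theta\le&\theta\ge\\\hline
1&1&\text{all ordinary}&0.5339&1.007\\
1&1.15&\text{all ordinary}&0.3835&1.17\\
1.23&1&\text{all ordinary}&0.4705&1.08\\
1.23&1.15&\text{all ordinary}&0.2998&1.266\\
1&1&\text{three ordinary, one of size}\le1.33&0.6258&0.894\\
1&1&P(0.3225)&0.7029&0.79\\
1&1&P(0.5129)&0.7800&0.67\\
1&1&P(0.7689)&0.8905&0.47\\
1&1&P(0.824)&0.9156&0.41\\
1.15&1&P(0.5129)&0.6956&0.8\\
1.15&1&P(0.824)&0.8082&0.62
\end{array}$$
\end{lemma}

\begin{proof}
Regard $N/(\rho\rho')$ as a function on $1\le u\le2$, $u'\ge1$,
$0\le\e_i\le1$. It decreases in $u'$. We have
$\rho^2-N\ge2-2\max(\e_3,\e_4)\ge0$, and likewise $\rho'^2\ge N$. So
its derivative in $u$, multiplied by $\rho\rho'$, is
$$-1+\frac{\xi\xi'}u+\frac N2\Bigl(\frac{1-\xi^2/u}{\rho^2}
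+\frac{1-\xi'^2/u}{\rho'^2}\Bigr)\le0 .$$
We may therefore take $h$ and $h'$ minimal. For $k\ge0$, the function
$N-k\rho\rho'$ is convex in $(\e_1,\e_2)$ and in $(\e_3,\e_4)$. Hence
it is enough to check the corners of the boxes of excesses. In the first
four rows the maximum occurs when all sides are as long as possible. In
the others it occurs when one opposite pair is as long as possible and
the other pair has excess $0$.
\end{proof}

Define an increasing function
$$C(h)=\frac{1+0.162/u+u/w}{w\min\bigl(0.841,\sqrt{1-u^2/w^2}\bigr)} .$$

\begin{lemma}\label{lin}
Suppose that the sides of an edge $e$ of a tetrahedron are ordinary.
Then:
\begin{enumerate}
\item[(a)] $\theta\ge\tb(h,h')-C(h)E$;
\item[(b)] $\theta\ge\theta_q-0.53E$ if $h\le1.33$;
\item[(c)] $\theta\ge\tb(h,1.23)-0.7E$ if $e$ is critical and $h'\ge1.23$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $|\xi\xi'|\le0.162E/u$ and $w\le\rho\rho'\le w+E$. Let
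$\theta_1=\tb(h,t)$ with $1\le t\le h'$. Treating the two signs of $N$
separately, (\ref{cos}) gives
$$\cos\theta-\cos\theta_1\le
\bigl(1+0.162/u+(-\cos\theta_1)^+\bigr)E/w .$$
Divide by the mean of the sine on $[\theta,\theta_1]$, using Lemma
\ref{table}. For (a), use $\theta\ge1$ and $\cos\theta_1\ge-u/w$. For
(b), the quotient is at most $0.4452/0.841$ if $h\le1.23$, and at most
$0.4893/0.937$ otherwise. For (c), it is at most $0.649/0.934$.
\end{proof}

\begin{lemma}\label{wedge}
The angle of a sector is at least the angle $\ph=\arccos(y/\sqrt v)$
determined by either of its bounding triangles.
\end{lemma}

\begin{proof}
This is clear for a gap. For a tetrahedron, let $o$ be the point at
distance $\sqrt2$ from $x_1,x_2,p$, on the same side of their plane as
$p'$. It lies beyond the circumcenter, so $|p'-o|<\sqrt2$. Thus $p'-o$
has negative inner product with each of $x_1-o$, $x_2-o$, $p-o$. The
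Gram matrix of these three vectors has nonpositive entries off the
diagonal, so its inverse is nonnegative. Hence $p'-o$ is a negative
combination of them, and the plane $ox_1x_2$ separates $p$ from $p'$.
\end{proof}

\section{Tetrahedra}\label{s:tet}

Let $\delta(h)$ vanish outside $(1.23,1.33)$ and be piecewise linear,
with nodes $\delta(1.26)=0.0056$ and $\delta(1.295)=0.002$. Put
$\lambda=0.085$ and $\kappa(h)=0.05213-\beta(h)^+$. Lemma \ref{const}
in the appendix records the elementary relations among these functions.

A tetrahedron with a long edge is of one of three kinds. It is
{\it single} if it has exactly one long edge. It is {\it double} if it
has exactly two and they are opposite. It is {\it compound} if it has
two adjacent long edges.

\begin{proposition}\label{none}
A tetrahedron with no long edge has $\gamma\ge0$.
\end{proposition}

\begin{proof}
Compare with the regular tetrahedron. Lemma \ref{mono} gives
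$\gamma_0\ge-2\sum l(h_e)$. So $\gamma\ge\sum\beta(h_e)(\theta_e-1)\ge0$
by Lemmas \ref{ord} and \ref{table}.
\end{proof}

\subsection{A Concave Family}

Let $\Gamma(h,h')$ be the score of the tetrahedron in which $e,e'$ have
sizes $h,h'$ and the sides have size $1$. With $W=\sqrt{4-u-u'}$,
$$\Gamma=\tfrac23hh'W+4\pi A-2g(h)\arctan\frac{h'}W
-2g(h')\arctan\frac hW-4g(1)\arctan\frac{2W}{hh'} .$$

\begin{lemma}\label{concave}
In each variable, $\Gamma$ is concave on $[1,1.26]$ and on
$[1.26,\sqrt2]$.
\end{lemma}

\begin{proof}
Put $k(h)=(4g(1)-hg(h))/w$ and $R=k-u/3-g(h')/h'$. Then
$\partial_h\Gamma=\frac23h'W+2h'R/W-\tb\,\partial_hg$. Since
$\partial_hg\ge0$ is constant on each interval,
$$\frac W{2h'}\,\partial_h^2\Gamma\le\partial_hk-h+\frac{hR}{W^2}.$$
On the lower interval, $k-u/3\le g(1)(4-h)/w-u/3\le0.891$, by
convexity. On the upper interval, $k-u/3$ is convex and at most $0.87$.
Also $g(h')/h'\ge0.911+0.2(2-u')$. Hence $R\le0$ always, and
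$R\le-0.2W^2$ when $h\ge1.342$. Finally,
$\partial_hk\le(8g(1)h-g(h)(4+u))/w^2$. This is at most $0.95$ for
$h\le1.26$, at most $1.18$ for $h\le1.342$, and at most $1.53$
throughout. In each range the displayed bound is negative.
\end{proof}

A function that is concave in each variable on a rectangle is smallest
at a corner. So Table 1 in the appendix gives
\begin{equation}\label{Gpos}
\begin{gathered}
\Gamma(h,1)\ge-\delta(h),\qquad
\Gamma(h,1)\ge2D(h)\ \text{ for }1.15\le h\le1.23,\\
\Gamma\ge0\ \text{ if }h\ge1.33\text{ or }h,h'\ge1.15,\qquad
\Gamma\ge0.0068\ \text{ on }[1.23,1.33]^2 .
\end{gathered}
\end{equation}
Now let $h$ be critical and $h'\le1.15$. The table gives
$\Gamma+\delta\ge0.0249(h'-1)/0.15$, and convexity gives
$\tb-\theta_q\le0.291(h'-1)/0.15$. Therefore
\begin{equation}\label{slope}
\Gamma(h,h')\ge-\delta+\lambda(\tb-\theta_q).
\end{equation}

\subsection{Single Tetrahedra}

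\begin{proposition}\label{single}
Let $T$ be single, with long edge $e$. If $e$ is not critical, then
$\gamma\ge0$. If $e$ is critical, then $\gamma+\delta$ is at least each
of
$$0.53\kappa E,\qquad 1.14\delta E+\min(0.045E,\,0.0053),\qquad
\lambda(\theta-\theta_q).$$
\end{proposition}

\begin{proof}
Let $a$ run over the sizes of the sides, and put
$S=\sum(\beta(a)\theta_a-l(a))$. Apply Lemma \ref{mono} in two ways.
First lower every edge but $e$ to size $1$, and then lower only the
sides. This gives
\begin{align}
\gamma&\ge\Gamma(h,1)-2D(h)+S+\beta(h)(\theta-\theta_q)
+\beta(h')(\theta'-1),\label{one}\\
\gamma&\ge\Gamma(h,h')-2D(h)+S-\beta(h)(\tb-\theta)
-\beta(h')(\tb(h',h)-\theta').\label{two}
\end{align}

Suppose $h\le1.33$. Then $\theta_a\ge0.894$ and $\theta'\ge1.17$ by
Lemma \ref{table}. The last two terms of (\ref{one}) add up to at least
$-0.53\beta(h)^+E$. For $\beta(h)\ge0$, this is Lemma \ref{lin}(b). For
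$\beta(h)<0$, the first term is at least $-0.0018\cdot1.94(h'-1)$ and
the second is at least $0.025(h'-1)$. Lemma \ref{ord}, Lemma
\ref{const} and (\ref{Gpos}) now give $\gamma\ge0$ for $h\le1.23$. They
also give the first two bounds for critical $e$.

For every $h$ we have $\theta_a\ge0.79$, so $S\ge0.0203E$. The last
term of (\ref{two}) is at least $-0.0227\,C(1.15)E\ge-0.0164E$. So for
$h\ge1.23$,
$$\gamma\ge\Gamma(h,h')-\beta(h)(\tb-\theta).$$
This is nonnegative for $h\ge1.33$, where $\beta<0$. For critical $e$
it gives the third bound, by (\ref{slope}) and $\beta\le\lambda$.
\end{proof}

\subsection{Double Tetrahedra}

We divide $\Gamma$ between the two long edges. Let $\mu(h,h')$ be the
piecewise bilinear function of Table 2 in the appendix. Put
$\Delta=2\pi-3\theta_q-\tb(h,h')$.

\begin{lemma}\label{mu}
For $h,h'\ge1.15$ we have
$\Gamma\ge\mu(h,h')+\mu(h',h)+2D(h)+2D(h')$. For critical $h$,
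$$\mu\ge0.6\delta,\qquad \mu\ge3\delta-\lambda\Delta^+,\qquad
\mu\ge2\delta\ \text{ if }h'\le1.23 .$$
\end{lemma}

\begin{proof}
At the nodes, $\Gamma-\mu(h,h')-\mu(h',h)$ is nonnegative. It is at
least $0.002\ge4D(1.15)$ if one coordinate is at most $1.23$. Lemma
\ref{concave} gives the first claim. On the rectangles with $h\ge1.295$
or $h'\ge1.33$, we have $\mu\ge3\delta$. On the other rectangles,
$3\delta-\lambda\Delta$ is convex in each variable. By Table 2 it is at
most $\mu$ at the corners. The remaining claims hold at the nodes.
\end{proof}

\begin{proposition}\label{double}
The score of a double tetrahedron can be divided between its long edges
so that $e$ receives at least $\mu(h,h')+\min(0.019E,\,0.45\delta(h))$,
and likewise for $e'$.
\end{proposition}

\begin{proof}
Lower the sides to size $1$. By Lemmas \ref{mono}, \ref{lin}(a) and
\ref{mu}, we may give $e$ the amount
$$\mu(h,h')+\sum_a\bigl(\tfrac12\beta(a)\theta_a
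-\beta(h)^+C(h)\,\e_a\bigr),$$
and $e'$ the analogous amount. If $h\ge1.33$, each summand is
nonnegative. If $h\le1.23$, then $\theta_a\ge0.67$, and the same holds
because $0.335\cdot0.07015>0.0227\cdot0.87$.

Let $e$ be critical. Then $\theta_a\ge0.47$, and by Lemma \ref{const}
each summand is at least $0.235\beta(a)-(0.0155-1.4\delta)\e_a$. By
Lemma \ref{ord}, this is at least $0.019\e_a$ for $\e_a\le23.7\delta$,
and at least $0.45\delta$ at $\e_a=0.3225$. It is concave in $a$. So it
is at least $\min(0.019\e_a,0.45\delta)$ throughout.
\end{proof}

\subsection{Compound Tetrahedra}

\begin{proposition}\label{compound}
A compound tetrahedron has $\gamma\ge0.92\sum_e\delta(h_e)\theta_e$.
\end{proposition}

\begin{proof}
Put $\bt=\beta-0.92\delta$, which is nonnegative on $[1,1.318]$. We
must show that $\gamma_0+\sum\bt(h_e)\theta_e\ge0$.

\smallskip
{\it Case 1. Two opposite edges $e,e'$ have size at least $1.23$.}
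Some side is long; let $a$ be its size. By Lemma \ref{gram}(c), all
sides have size below $1.318$, and $\min(\e,\e')<0.824$.

Start with all sides of size $1$. Raise the long side first, and then
the others. Every face has $\eta^2>c$, so $\gamma_0$ never decreases.
When the long side has size $t$, both faces along it have circumradius
at least that of the triangle with sizes $1.23,t,1$. The square of that
radius is convex in $t$. Its tangent at $1.15$ gives
$\eta^2-c\ge j_1(t):=0.169+0.96(t-1.15)$. By Lemma \ref{table}, the
increase in $\gamma_0$ plus $\bt(a)\theta_a$ is at least
$$0.41\int_1^{1.15}j_1+0.62\Bigl(\int_{1.15}^aj_1+\bt(a)\Bigr)
\ge0.41\cdot0.01455+0.62\cdot0.0226>0.0199 .$$
To bound the bracket, use concavity between the nodes $1.15$, $1.23$,
$1.26$. Beyond $1.26$ the integral alone suffices.

It remains to show that $M+M'-\Gamma(h,h')\le0.0199$, where
$M=\beta(h)(\tb-\theta)+0.92\delta\theta$. Lemma \ref{gram}(a) gives
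$E<0.9742$, and $|\xi\xi'|\le E^2/4u$. So (\ref{cos}) gives
$\theta\ge1.33$, and
$$M\le\max\bigl(\beta(h)(\tb-1.33)+1.224\delta,\ 0.92\delta\tb\bigr).$$
If $h,h'\le1.33$, then $\tb\le2.2$. By Lemma \ref{const}, $M$ and $M'$
are at most $0.0132$, while $\Gamma\ge0.0068$. If $h'>1.33$, then
$M'\le0$ and $\Gamma\ge0$. In that case either $h>1.33$ and $M\le0$, or
$\tb\le2.49$ and $M\le0.0176$.

\smallskip
{\it Case 2. There is no such pair.}
By Lemma \ref{table}, every angle is at least $0.67$, and the angles at
long edges are at least $0.8$. Let $h$ be the largest size. Let $a$ be
the largest size among the sides of that edge, so that $a>1.15$. Call
the common vertex of these two edges the apex, and the opposite face the
base.

The third edge at the apex has size below $1.26$, by Lemma
\ref{gram}(b). So its term is nonnegative. The edges of the base have
size below $1.23$. For two of them this is the hypothesis of the case.
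The third would otherwise lie in a face with
$\eta^2\ge\frac43(1.23)^2>2$. On the base we have
$D+\sum\beta\theta\ge D(1)$. If its edges are ordinary, this follows
from $l\le\beta/2$. Otherwise it follows from $0.8\beta(1.23)>D(1)$.

Lower the four edges other than $h,a$ to size $1$. Let $\Lambda(h,a)$
be $\gamma_0-D(h)-D(a)$ for the resulting tetrahedron. By Lemma
\ref{mono}, $\Lambda$ is nondecreasing, and it suffices to prove
\begin{equation}\label{goal}
\Lambda(h,a)+\bt(h)\theta_h+\bt(a)\theta_a\ge0,
\end{equation}
where the angles are those of $T$. In this family $s=4/(4-\eta^2)$,
with $\eta$ the circumradius of the face $(h,a,1)$. Put $\omega=0.8\bt$.

Suppose first that $h\le1.26$. We show that
$\Lambda(h,a)+\omega(h)+\omega(a)\ge0$. Here $s\le1.8907$. Consider one
of the two edges, with size $t\in[1.22,1.26]$. In the formula for $J$,
the face $(h,a,1)$ contributes
$$yz\le\sqrt{\eta^2-1.22^2}\,(2-\eta^2)/\sqrt{4-\eta^2}\le0.093 .$$
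The other terms add up to at most
$y_0\sqrt{1.8907-\eta_0^2}+1.4(t^2-c)^+\le0.186$, as one sees by
splitting the interval at $1.248$. Thus $J\le0.28$, while
$\omega(t)-\omega(1.26)\ge0.28(1.26-t)$. So we may raise $t$ to $1.26$.
Each of the two sizes now lies in $[1.15,1.19]$, in $[1.19,1.22]$, or
in $\{1.26\}$. On these sets $\omega$ is at least $0.0161$, $0.0127$
and $0.0012$. Table 3 settles the six cases.

Suppose next that an edge has size $x>1.26$. We lower it to $1.26$,
treating $a$ before $h$. It suffices to show that
\begin{equation}\label{tail}
\int_{1.26}^xJ\,dt+\bt(x)\theta\ge\omega(1.26)=0.00124\ldots .
\end{equation}
Lemma \ref{wedge} gives $J\ge\ph_0(\eta_0^2-c)\ge0.115$. For
$x\le1.295$ we have $\bt(x)\ge\bt(1.26)$. For $1.295\le x\le1.318$ the
integral alone suffices.

Let $x>1.318$. Then $x=h<1.3952$ by Lemma \ref{gram}(b). One triangle
at this edge has $E_{p'}\ge0.3225$, and $h'<1.23$. In (\ref{cos}) we get
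$N\ge w-2u'+E_{p'}\ge-0.651$ and $\rho\rho'\ge2.327$. Hence
$\theta\le1.86$. This gives (\ref{tail}) for $x\le1.33$, where
$\bt\ge-0.0018$.

For larger $x$ we sharpen the bound on $J$. On the face $(t,a,1)$,
$$y\ge(v+0.3225)/\sqrt{w+0.645},\qquad\text{so}\qquad y^2\ge2.4y_0^2.$$
The flag in the face $(t,1,1)$ then has $\cos^2\ph\le1/2.4$. So the
mean of $\sigma_e-u$ on it is $y_0^2\tan\ph/\ph\ge1.36y_0^2$. Hence
$$J\ge j_2(t):=\ph_0(t)\,(t^2-c+1.36y_0^2).$$
The function $\int_{1.26}^xj_2+1.86\beta(x)$ decreases on
$[1.33,1.3952]$, since $\ph_0\le1.41$ there. Both factors of $j_2$ are
positive, increasing and convex, so $j_2$ is convex. The midpoint rule
bounds the value at $1.3952$ from below by
$$0.0676\,\bigl(j_2(1.2938)+j_2(1.3614)\bigr)+1.86\beta(1.3952)
\ge0.0417-0.0396 .$$
This proves (\ref{tail}), and with it (\ref{goal}).
\end{proof}

\section{Gaps}\label{s:gap}

\begin{lemma}\label{open}
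Every circular arc has nonnegative score. So does every open flag with
$\eta^2\ge1.608$. If a triangle with $\eta^2<1.608$ is open in some
direction, its three flags in that direction have nonnegative total
score.
\end{lemma}

\begin{proof}
For $h\ge1.03$, the integrand $hf(\sigma)+\beta(h)$ is nonnegative for
all $\sigma\ge u$. Indeed, $\beta\ge0.00553h$ on $[1.03,1.246]$. For
larger $h$, the integrand is at least $hf(u)+\beta=BL(h)$. Since
$f(2)>0$, all arcs have nonnegative score.

Let $h\le1.03$, $s=2$ and $\eta^2\ge1.608$. For fixed $\eta$,
(\ref{F}) and $\ph\le z/y$ give
$$\partial_hF\ge\frac zy\Bigl(\frac{\eta^2-2u}3+\frac{2A}{\sqrt2+h}
-\frac B{0.26}\Bigr)>0 .$$
So we may take $h=1$. Then
$dF/d\ph=(2\eta^2-3)/3-g(1)+2\sqrt2A/\eta^2$. This is convex in
$\eta^2$, positive at $2$ and negative at $1.608$. So $F$ is smallest at
an endpoint. Its values there are $0$ and $0.00013\ldots$.

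Now let $\eta^2<1.608$. Put $P=\sum(F-\beta\ph)$ over the three flags.
By (\ref{diff}) and the formula for $d\Theta$,
$$\partial_hP=yz+(u-c)\ph+f(2)\sum_ih_i\,\partial_h\ph_i,\qquad
\sum_ih_i\,\partial_h\ph_i=-\frac{2y}{zv}.$$
Along the flag, $d\psi/d\sigma\ge y/(2zv)$. Therefore
$$\partial_h(P-D)\ge\frac y{zv}
\Bigl(\frac{(2-c)^2-(1.608-c)^2}4-2f(2)\Bigr)>0 .$$
So the total score is at least $D-D(1)+\sum\beta\ph$. All sizes are
below $1.23$, and all $\ph$ exceed $0.67$. If the edges are ordinary,
use $l\le\beta/2$. A long edge has $\ph\ge0.86$, and
$0.86\beta(1.23)>D(1)$.
\end{proof}

\begin{lemma}\label{gap}
A gap of angle $\theta$ at a critical edge has score at least
$0.92\delta\theta$.
\end{lemma}

\begin{proof}
The mean $\bar\sigma$ of $\sigma_e$ on an open flag is
$u+v\sin2\ph/(2\ph)$, where $\ph\le\ph_0$. On an arc it is $2$. The
tangent to $f$ at $1.7232$ shows that the score per unit angle is at
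least
$$\beta+h\bigl(-0.00119+0.0485(\bar\sigma-1.7232)\bigr).$$
Put $x=|h-1.26|$. For $h\le1.26$ we have $\sin2\ph/(2\ph)\ge0.3289$, so
$\bar\sigma\ge1.7232-1.7x$. Since $\beta\ge0.0067+0.24x$, the bound is
at least $0.0052$.

For $h\ge1.26$, convexity gives $\ph_0\le1.14455+1.41x$. Then
$\sin2\ph/(2\ph)\ge0.3289-1.23x$ and $\bar\sigma\ge1.7232+1.1x$. The
bound is at least $0.0052+0.035x-1.29x^2$. This concave function exceeds
$0.92\delta$ at the three nodes.
\end{proof}

\section{Critical Edges}\label{s:crit}

We now give each critical edge a {\it share} from each of its sectors.
\begin{itemize}
\item A single tetrahedron gives its whole score.
\item A double tetrahedron gives the amount in Proposition \ref{double}.
\item A compound tetrahedron or a gap of angle $\theta$ gives
$0.92\delta\theta$.
\end{itemize}
A triangle with a critical edge has $\eta^2>1.608$. So by Sections
\ref{s:tet} and \ref{s:gap}, the part of the total score that is left
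over is nonnegative. By Lemma \ref{total}, the next proposition
completes the proof of Theorem \ref{volume}.

\begin{proposition}\label{final}
The shares of a critical edge $e$ have nonnegative sum.
\end{proposition}

Only single tetrahedra give negative shares, so we assume that there is
one at $e$. A {\it run} is a maximal string of consecutive gaps and
compound tetrahedra. Its two bounding triangles belong to single or
double tetrahedra. So their edges other than $e$ are ordinary. Put
$$\theta_*=1.3726+4.7\delta\le\theta_q,\qquad
\ph_*=1.11+6.1\delta\le\ph_0 .$$

\begin{lemma}\label{run}
A run has angle at least $1.08$. If its bounding triangles have
$E_p,E_{p'}\le0.47$, its angle is at least $2\ph_*-1.23(E_p+E_{p'})$.
\end{lemma}

\begin{proof}
The first claim is in Lemma \ref{table}. A run is one gap, or it has
distinct first and last sectors. By Lemma \ref{wedge}, its angle is at
least the sum of the angles $\ph$ of its bounding triangles. For such a
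triangle $\xi^2\le0.22E_p$, so
$$\cos\ph\le Q:=\frac{v+E_p}{\sqrt{v(v+2+1.78E_p)}} .$$
The function $Q$ is concave in $E_p$, and we replace it by a tangent.
The cosines below are also concave in $E_p$, so each comparison need
only be made at $E_p=0$ and $E_p=0.47$.

For $h\le1.26$, the tangent at $0$ gives
$Q\le\cos\ph_0+0.851E_p\le\cos(\ph_0-1.23E_p)$. For $h=1.33$, the
tangent at $0.3$ gives $Q\le0.3533+1.0372E_p\le\cos(1.1445-1.23E_p)$.
The sublevel sets of $Q$ in $v$ are intervals, so the last bound holds
on all of $[1.26,1.33]$. In every case $\ph\ge\ph_*-1.23E_p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{final}]
Suppose that there are $t\ge1$ single tetrahedra, $k$ double tetrahedra
and $r$ runs at $e$. Call $\gamma+\delta$ the {\it gain} of a single
tetrahedron. Call the share minus $\mu$ the gain of a double one. Gains
and the other shares must cover the debt $t\delta$. We have these facts.
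\begin{itemize}
\item Every gain is at least $\min(0.019E,0.45\delta)$.
\item A double tetrahedron has angle at least $1.266$, and
$\mu\ge0.6\delta$.
\item A run has angle at least $1.08$ and share at least $0.993\delta$.
\end{itemize}
Let $E_1$ be the sum of $E$ over the single tetrahedra. Their total gain
is at least $0.53\kappa E_1\ge4.29\delta E_1$. Let $X$ be the total
angle of the other sectors, and put $d=1.3726t+X-2\pi$. By Lemma
\ref{lin}(b), $0.53E_1\ge d+4.7t\delta$. So if $d\ge0$, Lemma
\ref{const} shows that their total gain is at least
\begin{equation}\label{over}
(8.1d+0.179t)\,\delta .
\end{equation}

{\it Case 1. Many sectors.} In the following situations, (\ref{over})
and the other shares cover the debt. The last two columns are in units
of $\delta$.
$$\begin{array}{l|ccc}
&d\ge&\text{gain}&\text{other shares}\\\hline
t\ge5&0.579+1.37(t-5)&t&0\\
t=4,\ k\ge1&0.473&4.5&0.6\\
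t=4,\ r\ge1&0.287&3.04&0.993\\
t=3,\ k\ge1,\ k+r\ge2&0.18&1.99&1.2\\
t=2,\ k\ge3&0.26&2.4&1.8
\end{array}$$
If $t=1$ and $k\ge2$, the other shares suffice by themselves.

{\it Case 2. $r=0$, $k\le1$ and $t+k\le4$.} Use the third bound in
Proposition \ref{single}. If $k=0$, the gain is at least
$\lambda(2\pi-4\theta_q)\ge0.41\lambda>4\delta$. If $k=1$, it is at
least $\lambda\Delta^+$, and $\mu+\lambda\Delta^+\ge3\delta$ by Lemma
\ref{mu}.

{\it Case 3. $r=0$ and $t=k=2$.} If a double tetrahedron has
$h'\le1.23$, then its $\mu$ is at least $2\delta$. Otherwise, let $E_0$
be the sum of $E_p$ over the four triangles. Lemmas \ref{lin} and
\ref{const} give
$$1.4E_0\ge2\tb(h,1.23)+2\theta_q-2\pi\ge30\delta .$$
Two sectors with no common triangle together gain at least
$\min(0.019E_0,0.45\delta)\ge0.4\delta$. There are two such pairs, and
$0.8\delta+1.2\delta=2\delta$.

{\it Case 4. $r\ge1$ and $t\le2$.} If $k+r=1$, the run has angle at
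least $2\pi-2\tb(1.33,1.15)>2.7$, so its share exceeds $2\delta$.
Otherwise, fix a run. If both of its bounding triangles have
$E_p\le0.25$, its angle is at least $1.6$ and its share is at least
$1.47\delta$. If not, a neighboring tetrahedron gains $0.45\delta$.
Either way we have $1.44\delta$. Another run or a double tetrahedron
supplies $0.6\delta$ more.

{\it Case 5. $r\ge1$, $t=3$ and $k=0$.} Suppose $r\ge2$. If
$E_1\ge0.25$, we have $1.07\delta+1.98\delta>3\delta$. If not, the runs
have total angle above $4$, by Lemma \ref{run}, and their shares
suffice.

Suppose $r=1$. If $E_1>0.47$, we have $2.016\delta+0.993\delta>3\delta$.
Otherwise the run has angle at least $2\ph_*-1.23E_1$. Adding up the
angles gives
$$1.76E_1\ge3\theta_*+2\ph_*-2\pi,\qquad\text{so}\qquad
E_1\ge0.031+14.9\delta .$$
By the second bound in Proposition \ref{single}, the sum of the shares
is at least
\begin{multline*}
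-3\delta+0.92\delta(2\ph_*-1.23E_1)+1.14\delta E_1
+\min(0.045E_1,\,0.0053)\\
\ge\min(0.001395+0.67\delta,\ 0.0053)-\delta(0.958-11.2\delta).
\end{multline*}
This is positive for $0\le\delta\le0.0056$. The five cases are
exhaustive.
\end{proof}

\section{Appendix. Constants and Calculations}

We use $f(2)=0.020622\ldots$ and the following values, rounded to six
places. The function $D(h)$ vanishes for $h\ge1.197$.
$$\begin{array}{c|ccccccc}
h&1.15&1.19&1.22&1.23&1.26&1.295&1.33\\\hline
\beta&.022624&.020195&.015882&.013959&.006705&.004085&-.001708
\end{array}$$
\begin{gather*}
D(1)=.010862,\qquad D(1.1)=.002482,\qquad D(1.15)=.000485,\\
l'(1)=.109387,\qquad l'(1.1)=.055684,\qquad \beta(1.318)=.000641,\\
\beta(1.3952)=-.021255,\qquad j_2(1.2938)=.212300,\qquad
j_2(1.3614)=.404708 .
\end{gather*}
At $h=1.15,\ 1.23,\ 1.26,\ 1.295,\ 1.322$, the function $C$ is at most
$0.72$, $0.87$, $0.97$, $1.14$, $1.32$ respectively.

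\begin{lemma}\label{const}
For $1.23\le h\le1.33$,
\begin{gather*}
\kappa\ge0.0381,\qquad\kappa\ge8.1\delta,\qquad
0.53\beta^++1.14\delta\le0.01,\qquad\beta^+C+1.4\delta\le0.0155,\\
0.87\beta^++1.224\delta\le0.0132,\qquad
1.16\beta^++1.224\delta\le0.0176,\\
\theta_q\ge\theta_*,\qquad\ph_0\ge\ph_*,\qquad
2\tb(h,1.23)+2\theta_q-2\pi\ge30\delta .
\end{gather*}
\end{lemma}

\begin{proof}
On $[1.23,1.26]$ we have $\beta\le0.014$, and the tangent at $1.26$
gives $\beta\le0.01511-1.5\delta$. Beyond $1.26$, both $\beta$ and
$\delta$ decrease, and $\beta<0$ for $h\ge1.322$. These facts give the
first six bounds, with $C$ estimated at the right end of each interval
between nodes.

The functions $\theta_q$, $\ph_0$ and $\tb(h,1.23)$ are increasing and
convex. At $1.26$ their values are $1.39900$, $1.14454$, $1.82789$, and
their slopes are $0.879$, $1.150$, $1.355$. The tangents there give the
last three bounds.
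\end{proof}

\noindent{\bf Table 1.} Lower bounds for $10^4\,\Gamma$. The function is
symmetric, and $\Gamma(1,1)=\Gamma(\sqrt2,1)=\Gamma(\sqrt2,\sqrt2)=0$
exactly.
$$\begin{array}{c|rrrrrrr}
h\backslash h'&1&1.15&1.23&1.26&1.295&1.33&\sqrt2\\\hline
1.15&92&303\\
1.23&4&249&191\\
1.26&-56&195&132&68\\
1.295&-20&258&199&134&203\\
1.33&2&303&244&176&247&291\\
\sqrt2&0&343&270&187&251&277&0
\end{array}$$

\noindent{\bf Table 2.} The values of $10^4\mu$ on the grid
$\{1.15,1.23,1.26,1.295,1.33,\sqrt2\}^2$. The rows not shown are zero.
Brackets give upper bounds for $10^4(3\delta-\lambda\Delta)$. That
quantity is negative at the other nodes with $1.23\le h\le1.295$ and
$h'\le1.33$.
$$\begin{array}{c|cccccc}
h\backslash h'&1.15&1.23&1.26&1.295&1.33&\sqrt2\\\hline
1.26&112&112&34\ [4]&72\ [71]&168\ [143]&168\\
1.295&60&60&60\ [24]&100\ [96]&175\ [173]&175
\end{array}$$

\noindent{\bf Table 3.} Lower bounds for $10^4\Lambda$, computed from
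(\ref{gamma}). The volume is $\sqrt{4-\eta^2}/3$ times the area of the
face $(h,a,1)$. Each dihedral angle is the sum of two angles
$\arctan(z/y)$.
$$\begin{array}{c|rrr}
h\backslash a&1.15&1.19&1.26\\\hline
1.15&-295\\
1.19&-268&-236\\
1.26&-170&-132&-23
\end{array}$$

\end{document}
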